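# Changing the design of a randomized trial using all interim data: an optimal solution to the Bauer–Posch problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive tests allow a trial to be enlarged or prolonged without a prespecified rule. They can lose Type I error control when the decision draws on short-term outcomes of patients still in follow-up. Known remedies withhold these outcomes, model them, discard follow-up, or raise the critical value. We show that none of these is needed if recruitment continues after the change. In a nonparametric model that covers mean differences and the log-rank test, we construct a test with asymptotic level α when decisions use all recorded data. It uses all follow-up, and it equals the planned test if nothing is changed. For a change at one interim analysis, we derive the power envelope of all valid tests that retain the planned test, and show that our test attains it whatever the decision rule. The envelope also yields a sharp limitation: once recruitment has closed, longer follow-up adds no power to any such test, under a mild nondegeneracy condition. Finally, we show that follow-up must be discarded if the error guarantee is to be uniform over all relations between interim data and outcome.

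## 1 Introduction

The sample size or duration of a trial can be changed at an unblinded interim analysis by means of combination tests or the conditional error principle (Bauer and Köhne, 1994; Lehmacher and Wassmer, 1999; Müller and Schäfer, 2004). The attraction of these methods is that the decision rule need not be declared. Bauer and Posch (2004) found that this freedom breaks down when outcomes are delayed. A committee that sees short-term outcomes can predict part of the data still to come, and the Type I error rate may then be badly inflated.

Short-term outcomes are meanwhile recommended for interim decisions (see Mukherjee and Wason, 2026, for a review). Van Lancker, Vandebosch and Vansteelandt (2019) combined them with baseline covariates in an efficient interim statistic, which they used for futility stopping and sample size reassessment. Tsiatis and Davidian (2022) and Van Lancker, Betz and Rosenblum (2022) extended the underlying independent increments theory. That theory protects decisions that see the data only through the test statistic. It does not protect a committee that inspects the short-term outcomes themselves.

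Existing answers to this problem each give something up. *Patient-wise separation* splits the trial into patients recruited before and after the interim analysis (Jenkins et al., 2011; Irle and Schäfer, 2012; see also Jörgens et al., 2019). As Magirr et al. (2016) showed, it ignores any extra follow-up of the first group. Their own test uses all events, but raises the critical value even when the design is left unchanged. Brückner et al. (2018) admit a categorical surrogate, through weighted Kaplan–Meier statistics. Danzer et al. (2023) test joint hypotheses in Markov multi-state models. To our knowledge, it has remained open whether one can use all interim data and all follow-up while keeping the planned test, and how much power is then attainable.

In this paper we answer both questions. Theorem 1 gives a valid test for changes made at data-dependent times. Theorem 2 bounds the conditional power of every competing test and shows that ours attains the bound. Its corollary identifies when prolonging a trial can add power. Theorem 3 shows that the one substantive condition of our method, consistent prediction of the outcome, cannot be removed.

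Several ingredients are borrowed. Decomposing an outcome into successive prediction updates is standard in missing data theory (Tsiatis, 2006), as is cross-fitting (Chernozhukov et al., 2018). Reweighting later data to preserve a variance goes back to Cui et al. (1999). Conditional error with nuisance parameters was studied by Gutjahr et al. (2011). Robertson and Wason (2019) reweight normal responses so that an unknown common mean cancels while the variance is preserved. We use that device across the visits of a patient, where it cancels the bias of nonparametric predictions. Adusumilli (2023) studies optimal tests when the sampling rule is known, whereas here the rule is arbitrary.

### 1.1 Motivating Example

In the tuberculosis trial discussed by Van Lancker et al. (2019), culture conversion is recorded at week 16 and, as primary endpoint, at week 60. In one of their scenarios, 75% of the patients have been recruited at the interim analysis, but only about 40% have reached week 60. Suppose that the committee studies the week 16 results and the safety listings, and then doubles the trial. Patient-wise separation must treat 75% of the planned information as spent, although much of it has not been observed. Our test treats as spent only what could be predicted from the interim data.

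## 2 Setting and Estimation

### 2.1 Trial Design

The record of a patient is $O=(O_0,\dots,O_K)$. Here $O_0=Z$ holds the baseline covariates, and $O_1=A\in\{0,1\}$ is the treatment, with known $P(A=1\mid Z)=\pi\in(0,1)$. The Euclidean vectors $O_2,\dots,O_K$ hold everything recorded at successive visits. We call $j$ the *stage* and write $J=\{0,2,\dots,K\}$ for the stages whose law is unknown. Records of patients $i\le nR$ are i.i.d., where $R$ is a fixed bound and $n\to\infty$.

A *schedule* is a vector $r$ with $R\ge r_0=r_1\ge r_2\ge\dots\ge r_K\ge0$. Under it, stage $j$ is observed for patients $i\le nr_j$. Thus a schedule describes both recruitment and length of follow-up. The planned schedule is $r^0$.

Write $Pf$ for the mean of $f(O)$. The null hypothesis is
$$H_0:\ \theta(P):=P\psi=0,$$
where $\psi(O)\in\mathbb R^p$ is known and bounded. There are two main examples.

* **Mean difference.** For a bounded primary endpoint $Y$, take $\psi=(A-\pi)Y/\{\pi(1-\pi)\}$.
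* **Survival.** Let $Y\in\{2,\dots,K,\infty\}$ be the visit at which death is recorded, and take $\psi_l=(A-\pi)1\{Y>l\}$ for $l=2,\dots,K$. Then $H_0$ says that the two survival curves coincide.

In neither case does $H_0$ restrict the effect of treatment on short-term outcomes.

Throughout, $P$ is a fixed law in $H_0$. Let $M_j=E(\psi\mid O_0,\dots,O_j)$ and define
$$D_0=M_0,\qquad D_1=(A-\pi)u(Z),\qquad D_j=M_j-M_{j-1}\quad(j\ge2).$$
The bounded vector $u(Z)$ contains $1$, the difference $M_1(Z,1)-M_1(Z,0)$, and any covariate terms used by the planned analysis. The $D_j$ are martingale differences. Put $\Gamma_j=P(D_jD_j^\top)$, and assume that $\sum_{j\in J}\Gamma_j$ is nonsingular.

Power is assessed along *local sequences*
$$\frac{dP_n}{dP}=\prod_{j\in J}\big(1+n^{-1/2}h_{j,n}\big).$$
Here $h_{j,n}$ is a bounded function of $O_0,\dots,O_j$ with mean zero given the earlier stages, and $h_{j,n}\to h_j$ uniformly. With $\Delta_j=P(D_jh_j)$, the local effect is
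$$\Delta=\lim\sqrt n\,\theta(P_n)=\sum_{j\in J}\Delta_j .$$
A local sequence is *null* if $\theta(P_n)=0$ for all large $n$. We write $E_n$ for expectation under $P_n$.

We fix a target direction $\xi\ne0$ for $\Delta$. For a mean difference, $\xi=1$. For proportional hazards, $\xi_l=-\bar F(l)\log\bar F(l)$, where $\bar F$ is the common survival function.

### 2.2 The Planned Test

A *weight array* $w=(w_0,\dots,w_K)$ consists of left-continuous step functions on $(0,R]$, where $w_j$ has the dimension of $D_j$. Define
$$L_n(w)=n^{-1/2}\sum_{j=0}^K\sum_{i\le nR}w_j(i/n)^\top D_j(O_i),\qquad \mathcal V(w)=\sum_{j=0}^K\int_0^R w_j^\top\Gamma_jw_j .$$
The array is *balanced* if $\int_0^Rw_j$ is the same vector $\kappa(w)$ for all $j\in J$.

**Assumption 1.** The planned test is $\varphi_n^0=1\{T_n>z\}$ with $z=z_{1-\alpha}$, computed from the data under $r^0$. It satisfies $T_n=L_n(w^0)+o_P(1)$, where $w^0$ is balanced with known jump points, $\mathcal V(w^0)=1$, and $w_j^0(x)^\top D_j=0$ a.s. for $x>r_j^0$.

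The difference in means and its covariate-adjusted versions satisfy this with constant weights. So does the log-rank test. If $\lambda_l$ is the null hazard and $\psi_1=A-\pi$, its numerator equals
$$\sum_{l=2}^K\ \sum_{i\le nr_l^0}\{\psi_l-(1-\lambda_l)\psi_{l-1}\}(O_i)+O_P(1).$$
Patient $i$ thus contributes $a(i/n)^\top\psi$ plus a multiple of $A-\pi$, for a step function $a$. After standardization, $w_j^0=a$ for all $j\in J$. The last requirement holds because $a(i/n)^\top\psi$ depends only on visits that the patient reaches.

### 2.3 Estimating the Prediction Updates

Fix $\varepsilon>0$. Every changed schedule that we use gives complete records for the first $\varepsilon n$ patients. At the end of the trial, proceed as follows.

1. Split the patients into two halves, with odd and even index.
2. For each half, regress $\psi$ on $O_0,\dots,O_j$, for $1\le j<K$, using those of the first $\varepsilon n$ patients who belong to the other half. Call the fit $\hat M_j$, and obtain $\hat u$ from the same patients.
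3. Set $\hat M_K=\psi$ and $\hat M_0=\pi\hat M_1(Z,1)+(1-\pi)\hat M_1(Z,0)$, and form the $\hat D_j$.
4. Let $\hat\Gamma_j$ be the average of $\hat D_j\hat D_j^\top$ over the first $\varepsilon n$ patients.

Write $\hat L_n(w)$ for $L_n(w)$ with $\hat D_j$ in place of $D_j$.

**Assumption 2.** The fits $\hat M_j$ and $\hat u$ are uniformly bounded and consistent in $L^2(P)$, in probability. Consistent estimates $\hat\xi$ and $\hat w^0$ are available, and $\hat w^0$ is balanced with the jump points of $w^0$.

No rate of convergence is required. Nearest-neighbour regression with suitable tie-breaking is $L^2$-consistent for every law (Stone, 1977), so the condition on $\hat M_j$ can be met without restricting $P$. For categorical records, cell means suffice.

## 3 Interim Analysis

### 3.1 Updating the Test After a Design Change

Observations arrive one at a time. Each patient passes through the stages in order, and each stage is observed in order of recruitment. The trial ends when its current schedule is complete.

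**Assumption 3.** The order of arrival, the times of the changes and the new schedules are arbitrary functions of the observations so far and of a random variable independent of the records. The number of changes is bounded.

Consider a change made when $nm_j$ observations of stage $j$ are available. Let $w$ be the current weights and $r$ the new schedule, with $\delta_j=r_j-m_j\ge\varepsilon$ for all $j$. In particular, recruitment continues or is reopened. The weight and the variance not yet used are
$$b_j=\int_{m_j}^Rw_j,\qquad v=\sum_{j=0}^K\int_{m_j}^Rw_j^\top\Gamma_jw_j .$$

We keep the weights of all observations already made. On $(m_j,R]$ we replace them by
$$w_j(x)=\frac{b_j+c}{\delta_j}\,1\{x\le r_j\}\quad(j\in J),\qquad w_1(x)=0,\tag{1}$$
with one vector $c\in\mathbb R^p$ common to all stages. The new array is balanced, with $\kappa$ increased by $c$. Its unused variance is
$$Q(c)=\sum_{j\in J}\frac{(b_j+c)^\top\Gamma_j(b_j+c)}{\delta_j}.\tag{2}$$

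We choose $c$ to maximize $c^\top\xi$ subject to $Q(c)\le v$. Put
$$\Omega=\sum_{j\in J}\Gamma_j/\delta_j,\qquad \bar c=-\Omega^{-1}\sum_{j\in J}\Gamma_jb_j/\delta_j,\qquad q=Q(\bar c).$$
Then $Q(c)=q+(c-\bar c)^\top\Omega(c-\bar c)$, which leads to
$$c=\bar c+\left\{\frac{(v-q)_+}{\xi^\top\Omega^{-1}\xi}\right\}^{1/2}\Omega^{-1}\xi .\tag{3}$$
We call the change *feasible* if all $\delta_j\ge\varepsilon$ and $q\le v$. In that case $Q(c)=v$.

Every *extension*, meaning a change with all $\delta_j\ge\varepsilon$ that lowers no coordinate of the current schedule $r'$, is feasible under every $P$. Indeed, let $v_j$ be the $j$th term of $v$. The Cauchy–Schwarz inequality gives $b_j^\top\Gamma_jb_j\le(r_j'-m_j)v_j$, and hence
$$Q(0)\le\sum_{j\in J}\frac{r_j'-m_j}{r_j-m_j}\,v_j\le v .\tag{4}$$

**The proposed test.** If no change was made, put $T_n^*=T_n$. Otherwise apply (1)–(3) for each change in turn, using $\hat w^0$, $\hat\Gamma_j$ and $\hat\xi$, and put $T_n^*=\hat L_n(\hat w)$ for the resulting array $\hat w$. Reject $H_0$ if $T_n^*>z$.

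All of this is computed at the end of the trial. Patients who were in follow-up at a change receive the same weights for their later visits as new patients do.

**Theorem 1 (Type I error control).** *Let Assumptions 1–3 hold, and let all changes be feasible with probability tending to one. Let $\kappa_n$ be $\kappa(w^0)$ plus the sum of the vectors (3) over the changes made. Along every local sequence,*
$$T_n^*-\kappa_n^\top\Delta\ \xrightarrow{d}\ N(0,1).$$
*In particular, the rejection probability tends to $\alpha$ under every $P\in H_0$ and along every local null sequence, whatever the decision rule.*

The proof is in Appendix B. Its key point is that the conditional error of the planned test is never estimated. It cannot be, because it depends on the unknown $M_j$ at the scale $n^{-1/2}$. Instead, an error in $\hat M_j$ enters successive stages with opposite signs, and balance makes its mean cancel.

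### 3.2 Conditional Power and Optimality

Now consider one interim analysis at a fixed schedule $m$. Let $\mathcal G_n$ be generated by the interim data and the external random variable. Compute $b_j$ and $v$ from $w^0$, and assume $v>0$.

The committee proposes a $\mathcal G_n$-measurable schedule $r_n$. Let $\varphi_n\in[0,1]$ be any test based on $\mathcal G_n$ and the data under $r_n$. We call it *flexible* if
$$\limsup_n E_n\big(\varphi_n1_{B_n}+\varphi_n^01_{B_n^c}\big)\le\alpha\tag{5}$$
for all events $B_n\in\mathcal G_n$ and all local null sequences. This asks only that the committee be free to decide whether to make the change, and that the planned test be used otherwise.

For an arbitrary schedule $r$, put $\delta_j=(r_j-m_j)_+$ in (2), with $0/0=0$ and $x/0=\infty$ for $x>0$. Define
$$\gamma(r)=\sup\{c^\top\Delta:\ Q(c)\le v\},\qquad\sup\emptyset=-\infty .$$
Let $U_n$ be the part of the sum $L_n(w^0)$ with $i\le nm_j$, and let
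$$CP_n(y)=\Phi\left(\frac{U_n-z+\sum_{j\in J}b_j^\top\Delta_j+y}{\sqrt v}\right).$$

**Theorem 2 (Power envelope).** *Let Assumptions 1 and 2 hold, and consider any local sequence.*

*(a) Given $\mathcal G_n$, the planned test rejects with probability $CP_n(0)+o_P(1)$. If $r_n$ is feasible, the proposed test rejects with probability $CP_n\{c(r_n)^\top\Delta\}+o_P(1)$, where $c(r)$ is given by (3). In particular, it is flexible.*

*(b) Let $\Delta\neq0$. Let $r_n$ take values in a compact set of schedules, on which $\bar\gamma$ is a continuous real function with $\bar\gamma\ge\gamma$. Every flexible test satisfies*
$$E_n(\varphi_n\mid\mathcal G_n)\le CP_n\{\bar\gamma(r_n)\}+o_P(1).$$

*(c) For every rule that selects feasible changes, the proposed test is asymptotically most powerful among flexible tests. This holds simultaneously against all local sequences with $\Delta=t\xi$, $t>0$.*

The proof is in Appendix C. The competitors in (b) are not required to be linear or to take the form of a combination test. The optimal test depends neither on the decision rule, nor on the effect size, nor on the local effect of treatment on short-term outcomes.

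Two further consequences are worth noting. By (a), the conditional error is preserved, so stopping boundaries calibrated for the planned trial at this interim analysis keep their level. By (b), if all $\delta_j>0$ but $q>v$, every flexible test has power tending to zero after the change. The requirement $q\le v$ is therefore intrinsic to the problem.

### 3.3 When Does Prolonging a Trial Add Power?

**Corollary.** *Let $\Delta\ne0$.*

*(a) If an extension $r$ has $r_j>r_j^0$ at some stage $j\in J$ with $v_j>0$, then $\gamma(r)>0$.*

*(b) Suppose that stages $0,\dots,s$ are complete at the interim analysis, in the sense that $r_j\le m_j$ and $r_j^0\le m_j$ for $j\le s$. Suppose also that $\sum_{j\in J,\,j\le s}\Gamma_j$ is nonsingular. Then no flexible test under $r$ has greater asymptotic conditional power than the planned test, however much follow-up is added.*

*Proof.* In (a), inequality (4) is strict, so a small positive multiple of $\Delta$ satisfies $Q(c)\le v$. In (b), Assumption 1 gives $\Gamma_jb_j=0$ for $j\le s$. Since $\delta_j=0$ at these stages, $Q(c)<\infty$ forces $\Gamma_jc=0$ for all $j\in J$ with $j\le s$. Hence $c=0$ and $\gamma(r)\le0$. Apply Theorem 2(b) with $\bar\gamma=0$. ∎

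For a mean difference, the condition in (b) holds as soon as the completed visits carry any information about the outcome beyond $(Z,A)$. For survival, it holds whenever those visits reveal a continuous risk score under a Cox model, however weak its effect (Appendix D).

In these cases, a test that profits from longer follow-up after recruitment has closed must give up the planned test or restrict the decision rule. Some sacrifice, such as that made by Magirr et al. (2016), is then unavoidable. Reopening recruitment removes the obstacle.

### 3.4 Robustness to the Prediction Models

Theorem 1 holds at each $P$ and locally uniformly around it. One might hope for a guarantee that holds however complicated the relation between interim data and outcome. We now show what this would cost.

Add a baseline covariate $V\in(0,1)$, visible to the committee and to $\varphi_n$. Call $\varphi_n$ *uniformly flexible* if (5) holds along every sequence of laws of $(O,V)$ under which $O$ follows a local null sequence and $A$ is independent of $(Z,V)$. The relation between $V$ and follow-up is unrestricted.

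Let $\bar m=(m_0,\dots,m_0)$. This is the schedule under which all patients recruited before the interim analysis have complete records.

**Theorem 3.** *Let Assumption 1 hold, fix $r$, and let $\varphi_n$ be uniformly flexible. Suppose that $V$ is in fact uniform and independent of $O$. If the variance $v$ computed at $\bar m$ is positive, the bound in Theorem 2(b) holds with $\bar m$ in place of $m$. If instead $m_0=r_0^0$, then $E_n\{\varphi_n(1-\varphi_n^0)\}\to0$ along every local sequence.*

With $\bar m$ we have $\delta_j=(r_j-m_0)_+$, which counts only patients recruited after the interim analysis. Extra follow-up of earlier patients therefore does not improve the bound. Its neglect by patient-wise separation is the exact price of this stronger guarantee.

The proof, in Appendix E, hides the future of each patient in the digits of $V$. It follows the spirit of Robins and Ritov (1997) and Shah and Peters (2020).

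## 4 Numerical Illustration

Return to the motivating example, with a planned difference in means on $n$ patients, equal allocation and no baseline covariates. The short-term outcome explains a fraction $\rho$ of the within-arm variance of $Y$. After scaling, $\Gamma_2=\rho$, $\Gamma_3=1-\rho$ and $w_j^0=1$ on $(0,1]$ for $j\in J$.

At the interim analysis, a fraction $m_2$ has been recruited and has the short-term outcome, and a fraction $m_3=0.4$ has the primary endpoint. The trial is then doubled, so that $b_j=1-m_j$ and $\delta_j=1+b_j$. Solving $Q(c)=v$ gives
$$c=\frac{\sqrt\beta}{1+\sqrt\beta},\qquad\beta=\rho\,\frac{b_2}{1+b_2}+(1-\rho)\frac{b_3}{1+b_3}.$$

By Theorem 1, a trial that is always doubled has the power of a fixed trial with $(1+c)^2n$ patients. Patient-wise separation, with weights that reproduce the planned test, corresponds to replacing $b_3$ by $b_2$. It attains the bound of Theorem 3.

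**Table 1.** Effective sample size, in units of $n$, after doubling the trial.

| Recruited at interim | Patient-wise separation | Proposal, $\rho=0.25$ | Proposal, $\rho=0.5$ | Proposal, $\rho=0.75$ |
|---|---|---|---|---|
| 75% | 1.71 | 1.86 | 1.82 | 1.77 |
| 90% | 1.52 | 1.84 | 1.76 | 1.66 |
| 100% | 1.00 | 1.81 | 1.70 | 1.52 |

Note: entries are asymptotic values from the formula above. A trial planned with $2n$ patients from the start would give 2.

The advantage grows with the number of patients in follow-up. In the last row, patient-wise separation gains nothing from $n$ additional patients, while the proposal recovers between half and four fifths of their value.

## 5 Discussion

Whether a committee may use all interim data without wasting follow-up turns on two conditions: that new patients still enter the trial, and that the prognostic value of the interim data can be learned. When both hold, the update (1)–(3) is valid and most powerful. The Corollary and Theorem 3 show that neither condition can simply be dropped.

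In practice, everything shown to the committee about individual patients must be part of the record. A modest number of categorical summaries, such as response and progression status, makes Assumption 2 easy to meet. Unrecorded clinical impressions that predict the outcome fall outside Assumption 3.

Our results have limits. They are asymptotic, and we have not studied finite-sample behaviour. They assume bounded outcomes, simple randomization, a fixed finite grid of visits, and a law of the records that does not drift over time. Drop-out can be included in $Y$, but equality of the drop-out distributions then becomes part of $H_0$. Validity is proved for several changes at data-dependent times, and optimality for one change at a fixed time. If recruitment has closed and the matrix in part (b) of the Corollary is singular, the upper bound still applies, but we have not shown that it is attained.

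## Appendix

All statistics are functions of the $\lfloor nR\rfloor$ complete records and the external variable. Along a local sequence, the log-likelihood ratio of these records is asymptotically $N(-\sigma^2/2,\sigma^2)$ under $P$, for some $\sigma\ge0$. The laws are thus mutually contiguous, and $o_P(1)$ and $O_P(1)$ have the same meaning under all of them. We put $h_1=0$.

### Appendix A: The Estimation Error

Let $\mathcal W$ be any class of weight arrays with a common bound on their values and on their number of jumps. Summation by parts and Doob's $L^2$ inequality give, for any nonrandom set $I$ of patients and any bounded $f$,
$$E\sup_{w\in\mathcal W}\Big|n^{-1/2}\sum_{i\in I}w_j(i/n)^\top\{f(O_i)-Pf\}\Big|^2\le C\,P|f|^2 .\tag{6}$$
The same holds for products of coordinates of $w_j$, which are again step functions.

**Lemma 1.** *Let $w$ be the final array obtained from (1)–(3) with the true $w^0$, $\Gamma_j$ and $\xi$. Then $T_n^*=L_n(w)+o_P(1)$.*

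*Proof.* If no change is made, this is Assumption 1. Otherwise we proceed in two steps.

*Estimated predictions.* For a half $I$, let $e_j^I=\hat D_j-D_j$ be the error of the fit used for that half. It is independent of the records in $I$. The difference $\hat L_n(w')-L_n(w')$ is the sum over both halves of
$$n^{-1/2}\sum_j\sum_{i\in I}w_j'(i/n)^\top\{e_j^I(O_i)-Pe_j^I\}+n^{-1/2}\sum_j\Big\{\sum_{i\in I}w'_j(i/n)\Big\}^\top Pe_j^I .$$
Conditioning on the other half and applying (6) shows that the first term is $o_P(1)$, uniformly in $w'\in\mathcal W$.

For the second term, telescoping gives
$$\sum_{j\in J}\hat D_j=\psi-(A-\pi)\{\hat M_1(Z,1)-\hat M_1(Z,0)\},$$
and likewise without hats. By randomization, $\sum_{j\in J}Pe_j^I=0$ and $Pe_1^I=0$ exactly. Moreover,
$$\sum_{i\in I}w_j'(i/n)=\frac n2\int_0^Rw_j'+O(1).$$
For balanced $w'$ the second term is therefore $O(n^{-1/2})$. Hence $\hat L_n(w')-L_n(w')=o_P(1)$ uniformly over balanced $w'\in\mathcal W$.

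*Estimated weights.* Boundedness, cross-fitting and Assumption 2 give $\hat\Gamma_j\to\Gamma_j$ in probability. The values of the final array are continuous functions of the values of $w^0$, the $\Gamma_j$, $\xi$, and the successive pairs $(m,r)$. This uses $\varepsilon\le\delta_j\le R$ and $\Omega\succeq R^{-1}\sum_{j\in J}\Gamma_j$.

The pairs $(m,r)$ range over a compact set and their number is bounded. The arrays $\hat w$ and $w$ have the same possible jump points. Uniform continuity thus gives $\|\hat w-w\|_\infty=o_P(1)$, and both arrays lie in a fixed $\mathcal W$ with probability tending to one.

Since $\hat w$ is exactly balanced, the first step gives $\hat L_n(\hat w)=L_n(\hat w)+o_P(1)$. Finally, (6) and $PD_j=0$ give $|L_n(\hat w-w)|\le\|\hat w-w\|_\infty\,O_P(1)$. ∎

### Appendix B: Proof of Theorem 1

By Lemma 1 it suffices to study $L_n(w)$. Number the observations in order of arrival. Let $\mathcal H_t$ be generated by the external variable and the first $t$ of them.

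The label $(i,j)$ of observation $t$ is $\mathcal H_{t-1}$-measurable. So is its final weight $w_j(i/n)$, because (1) never alters the weight of an observation already made. Stages that are never observed contribute zero almost surely. Thus $L_n(w)=\sum_tX_t$, where
$$X_t=n^{-1/2}w_j(i/n)^\top D_j(O_i)=O(n^{-1/2}),$$
and we set $X_t=0$ after the trial ends.

The event that the first $t$ labels form a given sequence depends only on the external variable and the first $t-1$ observations in that sequence. Patients are independent. Given $\mathcal H_{t-1}$, observation $t$ therefore has the law of stage $j$ given that patient's own earlier stages $O_{i,<j}$. Consequently, uniformly in $t$,
$$E_n(X_t\mid\mathcal H_{t-1})=n^{-1}w_j(i/n)^\top E(D_jh_j\mid O_{i,<j})+o(n^{-1}),$$
$$\operatorname{Var}_n(X_t\mid\mathcal H_{t-1})=n^{-1}w_j(i/n)^\top E(D_jD_j^\top\mid O_{i,<j})\,w_j(i/n)+o(n^{-1}).$$

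Sum over $t$ and apply (6), whose uniformity accommodates the random $w$. The conditional means add up to
$$\sum_{j\in J}\Big(\int_0^Rw_j\Big)^{\!\top}\Delta_j+o_P(1)=\kappa_n^\top\Delta+o_P(1).$$
The conditional variances add up to $\mathcal V(w)+o_P(1)$. Feasible changes preserve $\mathcal V$, so this is $1+o_P(1)$.

The centred $X_t$ thus form a martingale difference array with uniformly vanishing increments and conditional variance tending to one. Their sum converges to $N(0,1)$ by the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1). ∎

### Appendix C: Proof of Theorem 2

#### Appendix C.1: Conditional Normality and Part (a)

Let $N_n(w)$ be the part of $L_n(w)$ with $i>nm_j$. Put
$$\mu(w)=\sum_{j\in J}\Big(\int_{m_j}^Rw_j\Big)^{\!\top}\Delta_j,\qquad v(w)=\sum_{j=0}^K\int_{m_j}^Rw_j^\top\Gamma_jw_j .$$

**Lemma 2.** *Let $w\in\mathcal W$ be $\mathcal G_n$-measurable, with $v(w)$ bounded away from zero. Then*
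$$\sup_x\Big|P_n\{N_n(w)\le x\mid\mathcal G_n\}-\Phi\Big(\frac{x-\mu(w)}{\sqrt{v(w)}}\Big)\Big|=o_P(1).$$

*Proof.* Given $\mathcal G_n$, the contributions of different patients are independent and of order $n^{-1/2}$. Consider a patient observed through stage $k$, with $k=-1$ if not yet recruited. The remaining stages have conditional density
$$1+n^{-1/2}\sum_{j>k}h_j+o(n^{-1/2})$$
relative to $P$. By orthogonality of martingale differences, this patient's contribution has conditional mean and variance
$$n^{-1}\sum_{j>k}w_j^\top E(D_jh_j\mid O_{i,\le k})\quad\text{and}\quad n^{-1}\sum_{j>k}w_j^\top E(D_jD_j^\top\mid O_{i,\le k})\,w_j,$$
each up to $o(n^{-1})$. Patients with the same $k$ form a nonrandom interval. By (6), the sums over patients are $\mu(w)+o_P(1)$ and $v(w)+o_P(1)$. The Berry–Esseen inequality, applied conditionally, completes the proof. ∎

An $o_P(1)$ remainder is also negligible given $\mathcal G_n$, by Markov's inequality. We have $T_n=U_n+N_n(w^0)+o_P(1)$, so Lemma 2 gives the first claim of (a).

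Lemma 1 gives $T_n^*=U_n+N_n(w)+o_P(1)$, where $v(w)=Q(c)=v$ and $\mu(w)=\sum_jb_j^\top\Delta_j+c^\top\Delta$. This gives the second claim. Along null sequences $\Delta=0$, so the two conditional rejection probabilities agree up to $o_P(1)$. Since $E_n\varphi_n^0\to\alpha$, (5) follows.

#### Appendix C.2: The Upper Bound

*Step 1: a family of null sequences.* Fix vectors $a=(a_j)_{j\in J}$ with
$$\sum_{j\in J}\Gamma_ja_j=\Delta .\tag{7}$$
Put $h_j'=h_j-a_j^\top D_j$. Then $\Delta_j':=P(D_jh_j')=\Delta_j-\Gamma_ja_j$, and these vectors sum to zero. Since $P\psi=0$, the function
$$F(s,t)=s^{-1}P\Big[\psi\prod_{j\in J}\{1+s(h_j'+t^\top D_j)\}\Big]$$
is a polynomial in $(s,t)$, with $F(0,t)=\big(\sum_{j\in J}\Gamma_j\big)t$. The implicit function theorem gives $t_n\to0$ with $F(n^{-1/2},t_n)=0$. Thus $h'_{j,n}=h_j'+t_n^\top D_j$ defines a local null sequence $P_n'$. Write $E_n'$ for its expectation.

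*Step 2: flexibility bounds the conditional error.* Let
$$d_n=E_n'(\varphi_n-\varphi_n^0\mid\mathcal G_n),$$
and apply (5) with $B_n=\{d_n>0\}$. Since $E_n'\varphi_n^0\to\alpha$, we obtain $E_n'(d_n)_+\to0$. By Lemma 2,
$$E_n'(\varphi_n\mid\mathcal G_n)\le\Phi(x_n)+o_P(1),\qquad x_n=\frac{U_n-z+\sum_{j\in J}b_j^\top\Delta_j'}{\sqrt v}=O_P(1).\tag{8}$$

*Step 3: the conditional likelihood ratio.* Fix $\eta>0$. Give the test the data under the larger schedule $m_j+\delta_j+\eta$, increasing $R$ if necessary. Here $\delta_j$ is computed from $r_n$. Put
$$\tau^2=\sum_{j\in J}(\delta_j+\eta)\,a_j^\top\Gamma_ja_j .$$
This is bounded, and it is bounded away from zero because $\Delta\ne0$.

Let $\Lambda_n$ be the log-likelihood ratio of $P_n$ to $P_n'$ for the post-interim data, given $\mathcal G_n$. Let $w^a_j$ equal $a_j$ on $(m_j,m_j+\delta_j+\eta]$ for $j\in J$, with all other weights zero. A Taylor expansion and (6) give
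$$\Lambda_n=N_n(w^a)-\tfrac12\sum_{j\in J}(\delta_j+\eta)\,P(h_j^2-h_j'^2)+o_P(1).$$
We have $P(h_j^2-h_j'^2)=2a_j^\top\Delta_j'+a_j^\top\Gamma_ja_j$. By Lemma 2, the conditional law of $\Lambda_n$ is therefore asymptotically $N(-\tau^2/2,\tau^2)$ under $P_n'$ and $N(\tau^2/2,\tau^2)$ under $P_n$.

*Step 4: the Neyman–Pearson inequality.* For any $\mathcal G_n$-measurable $k$,
$$E_n(\varphi_n\mid\mathcal G_n)\le P_n(\Lambda_n>k\mid\mathcal G_n)+e^k\big\{E_n'(\varphi_n\mid\mathcal G_n)-P_n'(\Lambda_n>k\mid\mathcal G_n)\big\}.$$
Take $k=-\tau^2/2-\tau x_n$, which is $O_P(1)$. By (8) and Step 3, the right side is at most $\Phi(x_n+\tau)+o_P(1)$. Letting $\eta\downarrow0$ yields
$$E_n(\varphi_n\mid\mathcal G_n)\le CP_n\{G(a,r_n)\}+o_P(1),\tag{9}$$
where
$$G(a,r)=\Big(v\sum_{j\in J}\delta_j\,a_j^\top\Gamma_ja_j\Big)^{1/2}-\sum_{j\in J}b_j^\top\Gamma_ja_j .$$

*Step 5: the least favourable null sequence.* We claim that the infimum of $G(a,r)$ subject to (7) is $\gamma(r)$. By the Cauchy–Schwarz inequality,
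$$G(a,r)=\max_{\sum|s_j|^2\le v}\ \sum_{j\in J}\big(\delta_j^{1/2}\Gamma_j^{1/2}s_j-\Gamma_jb_j\big)^\top a_j .$$
The objective is affine in each of $a$ and $s$, both domains are convex, and the domain of $s$ is compact. The minimax theorem (Sion, 1958) allows us to exchange infimum and maximum.

For fixed $s$, the infimum over the affine set (7) is $-\infty$ unless there is a $c$ with
$$\delta_j^{1/2}\Gamma_j^{1/2}s_j-\Gamma_jb_j=\Gamma_jc\quad\text{for all }j\in J .$$
In that case it equals $c^\top\Delta$. For given $c$, these equations have a solution with $\sum|s_j|^2\le v$ exactly when $Q(c)\le v$, under the stated conventions for $\delta_j=0$. This proves the claim.

*Step 6: conclusion.* Fix $\eta'>0$. For each $r$ in the compact set, Step 5 gives an $a$ with $G(a,r)<\bar\gamma(r)+\eta'$. By continuity, the same $a$ serves on a neighbourhood of $r$, so finitely many vectors $a$ suffice. Apply (9) to each of them. As $CP_n$ is increasing and Lipschitz with a fixed constant, letting $\eta'\downarrow0$ proves (b).

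The feasible schedules form a compact set. For $\Delta=t\xi$ with $t>0$, we have $\gamma(r)=c(r)^\top\Delta$ on this set, and this function is continuous. Parts (a) and (b) then match. Taking expectations over the event that a change is made proves (c). ∎

### Appendix D: The Nonsingularity Condition for Survival

Let $s\ge2$. Suppose that, given $(Z,A)$, death at each of the visits $2,\dots,s$ has positive probability, as does survival beyond $s$. Suppose that survivors satisfy
$$P(Y>l\mid O_0,\dots,O_s)=\exp(-H_l\,\varrho),\qquad l\ge s,$$
where $0=H_s<H_{s+1}<\dots<H_K$ and the risk score $\varrho>0$ has a continuous distribution.

If $a^\top\Gamma_ja=0$ for $j=2,\dots,s$, then $a^\top M_s=a^\top M_1$ almost surely. Thus
$$g=\sum_la_l\,P(Y>l\mid O_0,\dots,O_s)$$
is a function of $(Z,A)$. It vanishes for patients who die at visit 2, so $g=0$ almost surely.

Deaths at visits $3,\dots,s$ give in turn $a_2=\dots=a_{s-1}=0$. Survivors give $\sum_{l\ge s}a_l\exp(-H_l\varrho)=0$ for infinitely many values of $\varrho$. A nonzero real exponential sum has finitely many zeros, so $a=0$. ∎

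### Appendix E: Proof of Theorem 3

Let $\bar{\mathcal G}_n$ be generated by the external variable and the complete records, including $V$, of patients $i\le nm_0$. Let $P_n'$ be a local null sequence, with $V$ independent uniform noise. We show that (5) holds along $P'_n$ for all events $\bar B_n\in\bar{\mathcal G}_n$.

As the records are Euclidean, there is a measurable $f_n$ such that $(Z,A,f_n(Z,A,W))$ has law $P_n'$ when $W$ is uniform and independent of $(Z,A)$. Put $k=n^3$. For $\zeta\in[0,1]^k$, define a law $P_n^\zeta$ as follows. Draw $(Z,A,V)$ as under $P_n'$, and set
$$W=\big(kV+\zeta_{\lceil kV\rceil}\big)\bmod1,\qquad(O_2,\dots,O_K)=f_n(Z,A,W).$$
For each $\zeta$, the variable $W$ is uniform and independent of $(Z,A)$. Hence $O$ has law $P_n'$, and $A$ is independent of $(Z,V)$.

Under $P_n^\zeta$, each record is a function of $(Z,A,V)$. So $\bar B_n$ coincides almost surely with an event in $\mathcal G_n$. Uniform flexibility, applied to a nearly worst $\zeta$ for each $n$, gives
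$$\limsup_n\ \sup_\zeta\ E_{P_n^\zeta}\big(\varphi_n1_{\bar B_n}+\varphi_n^01_{\bar B_n^c}\big)\le\alpha .$$

Now average over uniformly distributed $\zeta$. If the indices $\lceil kV_i\rceil$ are distinct, the $W_i$ are independent uniforms, independent of all $(Z_i,A_i,V_i)$. The indices fail to be distinct with probability at most $(nR)^2/k\to0$. The averaged law of the sample is therefore within $o(1)$, in total variation, of its law under $P_n'$ with independent $V$. This proves (5) for $\bar B_n$.

Appendix C.2 uses flexibility only along null sequences whose scores do not involve $V$, and it nowhere requires $m\le r^0$. It therefore applies with $\bar m$ and $\bar{\mathcal G}_n$, which proves the first claim.

If $m_0=r_0^0$, then $T_n$ is $\bar{\mathcal G}_n$-measurable. Take $\bar B_n=\{T_n\le z\}$ in (5), under $P$. Since $P(T_n>z)\to\alpha$, we obtain $E\{\varphi_n(1-\varphi_n^0)\}\to0$. Contiguity extends this to every local sequence. ∎
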